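# Hopf handlebody-links: their symmetry by cut and paste

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Wang's classification of the symmetry groups of simple Hopf handlebody-links, and recover on the way his criteria for irreducibility and simpleness.

## 1. Introduction

Replace a vertex of a plane graph by a small ring, join two of its edges into a strand through the ring, and attach the other edges to the ring. On a circle, this operation gives the Hopf link. Performed at several vertices of a plane graph and followed by thickening, it gives the *Hopf handlebody-links* of Wang [10]. He shows that the symmetries of the *simple* ones can be read off from a finite graph. Here we prove this by innermost-disk arguments.

### Handlebody-links

A *handlebody-link* $V$ is a union of finitely many disjoint handlebodies in $S^3$. It is *irreducible* if no sphere in its complement separates its components and no sphere meets it in a single essential disk. Its *symmetry group* $\mathcal{MCG}(S^3,V)$ consists of the isotopy classes of self-homeomorphisms of $(S^3,V)$. The orientation-preserving classes form $\mathcal{MCG}_+(S^3,V)$. We call $V$ *Nielsen realizable* if each finite subgroup of its symmetry group comes from an action on the pair.

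### Symmetry

In genus two, the classification of essential annuli by Koda–Ozawa [6] underlies the finiteness criterion of Funayoshi–Koda [4] and the computations of Wang [9]. For spatial graphs, Cho–Koda [1] determine when an orientation-preserving symmetry is detected by the graph automorphism it induces. They use Johannson's finiteness theorem.

The classification in [10] first locates certain annuli in the exterior of $V$ by means of the JSJ-decomposition and Thurston's hyperbolization. It then compares several mapping class groups, using Hatcher's theorem on spaces of incompressible surfaces, Johannson's theorem and the Birman exact sequence. The genus two case is imported from [9], and the groups are realized by examples drawn on spherical orbifolds.

### Main contributions

We reprove Main Theorems 1–3 of [10] without these tools. The third, the symmetry classification, is our goal. The handlebody-knot table of [10] is not treated. The simplifications are as follows.

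1. The annuli are located by examining one end of a competing annulus (Theorem 3.6).
2. The faces of the graph are unique (Lemma 3.7), so an explicit finite group of homeomorphisms represents every symmetry. This includes genus two.
3. One construction realizes all finite subgroups of $O(3)$, without a list of them (Section 4).

The plan of recovering the graph from the annuli is Wang's. So are the description by chords and the cell-by-cell extension of graph automorphisms. Lemmas 3.2, 3.4 and 3.5 follow his arguments in outline, and the spheres used there go back to [1]. The endpoint count in Lemma 3.7 adapts the standard proof that a compression body with one $1$-handle has at most one non-separating disk; compare [5, Lemma 3.3].

### Conventions

Everything is piecewise linear, and surfaces in $3$-manifolds are properly embedded and in general position. Graphs are regarded as spaces: for a vertex $v$, the space $G-v$ retains the open edges at $v$. A plane graph is *polyhedral* if it is simplicial and $3$-connected.

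We use the loop theorem and the bigon criterion [3, Section 1.2]. We also use that a handlebody is irreducible, and that a homeomorphism of it fixing the boundary pointwise is isotopic to the identity relative to the boundary. Two further classical results are needed.

* **Tutte** ([8]; see [2, Section 4.2]). The face boundaries of a polyhedral graph $G$ are exactly the cycles $C$ with $G-C$ connected. By inspection, the same holds for the theta graph.
* **Kerékjártó** (see [7, Théorème 1.2]). A finite group of homeomorphisms of $S^2$ is conjugate to a subgroup of $O(3)$.

## 2. Looping

### 2.1. Sleeves and cuffs

Let $\Lambda$ be a finite connected graph in a sphere $S_*\subset S^3$, with no $1$-valent vertex and with Euler characteristic $\chi<0$. We picture $S_*$ as horizontal. A *triplet* is a vertex together with two edge-ends at it. A *pre-looping system* $\mathcal E$ is a non-empty set of triplets at distinct vertices. The vertices and edges occurring in $\mathcal E$ are *looped*.

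Performing the operation of the introduction at each triplet and thickening gives the Hopf handlebody-link $V=V^{\mathcal E}$. Unlooped $2$-valent vertices do not affect $V$, and we always erase them.

We use the following description of $V$. Write a regular neighborhood $N$ of $\Lambda$ as a union of vertex balls $B_v$ and thin edge tubes $T_e$, all symmetric about $S_*$. The end disks of the tubes are the *feet*. The exterior $H=\overline{S^3-N}$ is a handlebody, since the disks $H\cap S_*$ cut it into two balls.

For a triplet $\epsilon$ at $v$, join the centers of its two feet by a *chord* $\gamma_\epsilon$ in the disk $B_v\cap S_*$. Take two coaxial tubes about the chord in $B_v$, the inner one ending in the two feet and the outer one slightly wider. The region between them is the *sleeve* $Z_\epsilon=A_\epsilon\times[-1,1]$, where $A_\epsilon=A_\epsilon\times0$ is an annulus. The part of $B_v$ outside the outer tube is the thickened ring. Hence
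$$V=\overline{N-\textstyle\bigcup_\epsilon Z_\epsilon},\qquad M:=\overline{S^3-V}=H\cup\textstyle\bigcup_\epsilon Z_\epsilon,\qquad \chi(V)=\chi .$$

The annuli $A_\epsilon\times\{\pm1\}\subset\partial H$ are the *cuffs*. Each has an *inner circle*, which bounds a foot, and an *outer circle*. A looped edge has one or two cuffs. Let $m_\epsilon$ and $l_\epsilon$ be the inner and outer circles of $A_\epsilon$, and set $\mathcal A=\bigcup_\epsilon A_\epsilon$. Three properties follow from the construction.

* **(A1)** Cutting $M$ along $\mathcal A$ gives $H$, with the cuffs as the copies of $\mathcal A$. In particular, $\mathcal A$ does not separate $M$.
* **(A2)** The circle $m_\epsilon$ bounds a disk in $V$, namely a cross-section of the inner tube.
* **(A3)** Let $D_\epsilon\subset V$ be the vertical disk above $\gamma_\epsilon$, between the outer tube and $\partial B_v$. Its boundary crosses $l_\epsilon$ once and misses the rest of $\partial\mathcal A$. Thus $l_\epsilon$ has infinite order in $H_1(V)$.

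The system $\mathcal E$ is *adequate* if the unlooped edges contain no cycle. Contracting these edges then gives a plane graph $G=\Lambda_{\mathcal E}$. All its edges are looped, it has no $1$-valent vertex, and any $2$-valent vertex carries a triplet.

The balls and tubes along each contracted tree form a single ball containing disjoint chords. So the description above applies equally to $G$, with several disjoint chords allowed in one ball. **For adequate $\mathcal E$, the balls, tubes and feet will be those of $G$.**

### 2.2. The theorems

For adequate $\mathcal E$, the graph $G$ is $2$-connected and has no loop exactly when
$$G-v\ \text{ is connected for every vertex } v. \tag{$*$}$$

**Main Theorem 1** (Irreducibility [10]). *$V$ is irreducible if and only if $\mathcal E$ is adequate and $(*)$ holds.*

Let $k\subset\partial H$ consist of one meridian of each looped edge, say the inner circle of one of its cuffs. The system $\mathcal E$ is *simple* if both of the following hold:

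* no essential disk in $H$ misses $k$;
* every incompressible annulus in $H$ missing $k$ is parallel to an annulus in $\partial H$ containing at most one component of $k$.

A Hopf handlebody-link is *simple* if it is ambient isotopic to one given by a simple system.

**Main Theorem 2** (Simpleness [10]). *The following are equivalent:*

1. *$V$ is simple;*
2. *$\mathcal E$ is simple;*
3. *$\mathcal E$ is adequate, and $G$ is polyhedral or a theta graph.*

Let $\operatorname{Aut}(G,\mathcal E)$ be the group of automorphisms of $G$ that permute the triplets. For the graphs in Main Theorem 2, this is the group $\mathcal{MCG}(\Lambda_{\mathcal E},\mathcal E)$ of [10].

**Main Theorem 3** (Finite symmetry [10]). *Let $V=V^{\mathcal E}$ be simple, with $\chi\le-1$.*

1. *$\mathcal{MCG}(S^3,V)\cong\mathcal{MCG}_+(S^3,V)\times\mathbb Z_2$.*
2. *$\mathcal{MCG}_+(S^3,V)\cong\operatorname{Aut}(G,\mathcal E)$, this group embeds in $O(3)$, and $V$ is Nielsen realizable.*
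3. *Up to isomorphism, every finite subgroup of $O(3)$ occurs as $\mathcal{MCG}_+(S^3,V)$ for some such $V$.*

The last assertion is proved in Section 4, and the others in Section 3.

## 3. Irreducibility, simpleness and symmetry

### 3.1. Disks and irreducibility

We apply the following observation to a ball around a vertex, around an edge, and later around a face.

**Lemma 3.1.** *Let $B\subset S^3$ be a ball such that $\overline{N-B}$ is connected and meets $B$ in a union of feet. Let $P$ be $\partial B$ minus these feet. If a disk $D$ has $\partial D\subset P$ and interior disjoint from $N\cup B$, then $\partial D$ bounds a disk in $P$.*

*Proof.* The disk $D$ cuts the ball $\overline{S^3-B}$ in two, and $\overline{N-B}$ lies on one side. The other side meets $\partial B$ in the required disk. ∎

A circle in $S_*$ meeting $G$ only at vertices is the equator of a *vertical sphere*, which meets $N$ in one vertical disk at each of these vertices.

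**Lemma 3.2.** *If $\mathcal E$ is not adequate, or if $(*)$ fails, then $\mathcal E$ is not simple and $V$ is not irreducible.*

*Proof.* It suffices to find an essential disk $D\subset H$ missing the cuffs, and a sphere that meets $V$ in one disk and divides it into two parts of non-positive Euler characteristic. Indeed, either the latter disk is essential in $V$, or the sphere can be pushed off $V$ and then splits it.

Such a sphere exists whenever $\partial D$ crosses the boundary of a disk $D'\subset V$ exactly once. In that case the boundary of a regular neighborhood of $D\cup D'$ cuts a solid torus off $V$, and the rest has Euler characteristic $\chi+1\le0$.

A cycle of unlooped edges bounds a disk above $S_*$. This gives $D$, and we take for $D'$ a meridian disk of an edge of the cycle.

If $G-v$ is disconnected, some circle in $S_*$ meets $G$ only at $v$ and has edges on both sides. Both sides contain cycles, as $G$ has no $1$-valent vertex. Choose the circle to cross each chord at most once, let $\Sigma$ be its vertical sphere, and put $D=\Sigma\cap H$. If no chord is crossed, then $\Sigma$ is the required sphere. If $\gamma_\epsilon$ is crossed, take $D'=D_\epsilon$. ∎

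For the next two lemmas, assume that $\mathcal E$ is adequate and $(*)$ holds. Every edge then lies on a cycle, which links its meridian. So every cuff circle is non-trivial in $H_1(H)$.

**Lemma 3.3.** *Let $\Delta\subset H$ be a disk whose boundary meets the cuffs in $n$ arcs. Suppose that one of the following holds:*

* *$n\le1$;*
* *$n=2$ and $G$ is polyhedral;*
* *$n=2$ and one arc lies in a cuff of an edge with two cuffs.*

*Then $\partial\Delta$ bounds a disk in $\partial H$. If $n=1$, or if $n=2$ and both arcs span their cuffs, then an arc of $\partial\Delta$ forms a bigon with $\partial\mathcal A$ in $\partial V$.*

*Proof.* For each edge, select the core of one of its cuffs. In the third case, select on the specified edge the cuff not containing the specified arc. After an isotopy, each of the $n$ arcs crosses the selected cores at most once. The crossings describe a closed walk in $G$ of length at most $1$ in the first and third cases, and at most $2$ in the second.

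Length $1$ is impossible, since $G$ has no loop. For length $0$, isotope $\partial\Delta$ onto some $B_v$ and apply Lemma 3.1. For length $2$, the graph is polyhedral, so the walk runs back and forth along one edge $e=uv$. The complement of this closed edge is connected, and Lemma 3.1 applies to $B_u\cup T_e\cup B_v$.

Thus the original curve $\partial\Delta$ bounds a disk $\Delta'\subset\partial H$. The cuff circles are essential, so they meet $\Delta'$ in exactly $n$ arcs. If $n=1$, this arc cuts $\Delta'$ into two bigons, one of which lies in $\partial V$. If $n=2$, each arc cuts off a bigon. A spanning arc has its ends on different circles and cannot be a side of such a bigon, so the bigon lies in $\partial V$. ∎

**Lemma 3.4.** *$M$ is irreducible and $\partial$-irreducible. An annulus in $M$ with exactly one boundary circle null-homotopic in $V$ is incompressible and $\partial$-incompressible.*

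*Proof.* The cuff circles are non-trivial in $H_1(H)$, so $\mathcal A$ is incompressible. Since $H$ is irreducible, so is $M$.

Given a disk $D\subset M$, minimize $|\partial D\cap\partial\mathcal A|$ by an isotopy and remove the circles of $D\cap\mathcal A$. If arcs remain, Lemma 3.3 applied to an outermost disk gives a bigon, contrary to minimality. Hence $D\subset H$, and by Lemma 3.3 its boundary bounds a disk in $\partial H$. This disk contains no cuff, so it lies in $\partial V$.

One boundary circle of the given annulus is essential in $\partial V$, so the annulus is incompressible. A $\partial$-compression would turn it into a disk bounded by a band sum of its boundary circles. This curve would be trivial in $\partial V$, making the two circles parallel there. That contradicts the hypothesis. ∎

**Proof of Main Theorem 1.** Lemma 3.2 gives one direction. For the other, a sphere violating the irreducibility of $V$ would give an essential sphere or disk in $M$, contrary to Lemma 3.4. ∎

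### 3.2. Annuli and simpleness

**Lemma 3.5.** *$\mathcal E$ is simple if and only if it is adequate and $G$ is polyhedral or a theta graph.*

*Proof.* By Lemma 3.2, we may assume adequacy and $(*)$.

Suppose $G$ is neither polyhedral nor a theta graph. Then two vertices $u,v$ form a vertex cut or are joined by parallel edges. The components of $G-\{u,v\}$ are each attached to both vertices, and are arranged cyclically in $S_*$. They split into two consecutive blocks with at least two edges each. To see this, take a component containing a vertex as one block; if there is none, there are at least four parallel edges.

A circle through $u$ and $v$ separates the blocks. Its vertical sphere meets $H$ in an annulus, which is incompressible by Lemma 3.1. Each side contains at least two components of $k$, so $\mathcal E$ is not simple.

Conversely, let $G$ be polyhedral or a theta graph. Lemma 3.1 excludes essential disks missing $k$. Let $Q\subset H$ be an incompressible annulus missing $k$. Isotope its boundary circles onto balls $B_u,B_v$, and cap them there by disjoint disks to get a sphere $\Sigma$. Each cap has feet on both sides in its ball.

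* If $u\ne v$, both sides of $\Sigma$ contain components of $G-\{u,v\}$. By the hypothesis on $G$, one side contains just one open edge.
* If $u=v$, the caps cut $B_v$ into three pieces. The two end pieces carry feet and lie on the same side of $\Sigma$. By $(*)$, the other side meets $N$ only in the middle piece.

In both cases, one side of $\Sigma$ is a ball meeting $N$ in a cylinder between the caps, and this cylinder carries at most one component of $k$. The rest of the ball is a knot exterior in $H$. Since $Q$ is incompressible, its group embeds in the free group $\pi_1(H)$. So the cylinder is unknotted, and $Q$ is parallel to its lateral annulus. ∎

Let $(\Lambda',\mathcal E')$ be another plane graph with a pre-looping system, and mark the associated objects with primes.

**Theorem 3.6.** *Suppose $\mathcal E$ is simple, and let $h:(S^3,V')\to(S^3,V)$ be a homeomorphism. Then $\mathcal E'$ is adequate, and $h$ can be isotoped, as a map of pairs, to carry the sleeves of $\mathcal E'$ bijectively onto those of $\mathcal E$. It then induces an isomorphism $(G',\mathcal E')\to(G,\mathcal E)$.*

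*Proof.* By Lemma 3.5 and Main Theorem 1, $V$ is irreducible, and hence $\mathcal E'$ is adequate. By (A2), (A3) and Lemma 3.4, the components of $\mathcal A$ and of $\mathcal Q=h(\mathcal A')$ are incompressible and $\partial$-incompressible. Isotope $h$ to minimize
$$\big(|\partial\mathcal Q\cap\partial\mathcal A|,\ |\mathcal Q\cap\mathcal A|\big)$$
lexicographically, where $|\cdot|$ counts components. Then the boundaries form no bigon in $\partial V$, and every intersection circle is essential in both surfaces.

**Step 1: there are no intersection arcs.** By Lemma 3.3 with $n=1$, no arc is inessential in $\mathcal Q$. By $\partial$-incompressibility, none is inessential in $\mathcal A$. So if arcs exist, they cut some component of $\mathcal Q$ into rectangles, each meeting the cuffs in two spanning arcs. For polyhedral $G$, Lemma 3.3 gives a bigon, a contradiction.

If $G$ is a theta graph, each vertex carries at most one triplet and all three edges are looped. Hence there are two triplets, and they share an edge. Both annuli of $\mathcal A$ have a cuff on this edge, so some rectangle has a side in such a cuff. Lemma 3.3 again gives a bigon.

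**Step 2: each component $Q$ of $\mathcal Q$ misses $\mathcal A$ and is parallel to some $A_\epsilon$.** Let $m$ be the circle of $\partial Q$ that bounds a disk in $V$. Cut $Q$ along $\mathcal A$, and let $Q_0\subset H$ be the piece containing $m$. By simpleness, $Q_0$ is parallel to an annulus $R\subset\partial H$.

Cross $R$ starting from $m$. If we reach a cuff, we enter it through its inner circle, because by (A3) no $l_\epsilon$ is parallel to $m$ in $\partial V$. Beyond the outer circle of that cuff lies a component of $\partial H$ minus the cuffs which surrounds a vertex. It is a sphere with at least three holes, so it cannot be the annulus between two successive cuffs in $R$. Thus $R$ meets at most one cuff.

If $Q_0\ne Q$, then $R$ ends at the core of a cuff. It therefore consists of an annulus in $\partial V$ and the inner half of some $A_\epsilon$. Push this half across the product region between $R$ and $Q_0$, and slightly beyond $Q_0$. This reduces $|\mathcal Q\cap\mathcal A|$ and keeps the boundaries disjoint, a contradiction.

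Hence $Q_0=Q$. The circles of $\partial Q$ are not parallel in $\partial V$, so $R$ contains exactly one cuff. Thus $Q$ is parallel in $M$ to the corresponding $A_\epsilon$.

**Step 3: each $A_\epsilon$ occurs exactly once.** By (A1), $\mathcal Q$ does not separate $M$, so no two of its components are parallel. The product regions of Step 2 are therefore disjoint and belong to distinct triplets, and we may isotope $\mathcal Q$ onto a union of components of $\mathcal A$. By uniqueness of regular neighborhoods, $h$ may be assumed to carry sleeves to sleeves.

Suppose $A_\epsilon$ is left over. Then $A=h^{-1}(A_\epsilon)$ is a non-separating annulus in $H'$. Its boundary misses the meridians of all edges of $G'$, and so is null-homologous in $N'$. Completing $A$ by a $2$-chain in $N'$ gives a $2$-cycle in $S^3$ that some loop in $H'$ crosses once. This is impossible.

**Step 4: recovering the graph.** Now $h(H')=H$, and $h$ matches the cuffs. By (A2) and (A3), it matches their inner circles. Cut $\partial H$ along all inner circles. The annular pieces containing no cuff correspond to the edges with two cuffs, and the other pieces correspond to the vertices. The inner circles not adjacent to those annular pieces correspond to the remaining edges. The sleeves pair the cuffs into triplets. The same description holds for $\partial H'$, so $h$ induces the asserted isomorphism. ∎

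**Proof of Main Theorem 2.** Lemma 3.5 is (2)$\Leftrightarrow$(3), and (2)$\Rightarrow$(1) holds by definition. If $V$ is simple, Theorem 3.6 shows that $\mathcal E$ is adequate and that $G$ is isomorphic to the graph of a simple system. This gives (3). ∎

### 3.3. Faces and symmetry

Assume from now on that $\mathcal E$ is simple. For a face $\sigma$ of $G$, put $F_\sigma=\sigma\cap H$, and let $\mathcal F$ be the union of these disks. The curve $\partial F_\sigma$ crosses each cuff of an edge of $\sigma$ once and misses the other cuffs. In particular, it is non-separating in $\partial H$.

**Lemma 3.7.** *Let $D\subset H$ be a disk whose boundary is non-separating in $\partial H$ and meets the same components of $k$ as $\partial F_\sigma$. Then $\partial D$ is isotopic to $\partial F_\sigma$.*

*Proof.* Write $F=F_\sigma$. The balls and tubes along $\partial\sigma$ form a solid torus $W$. Adding a regular neighborhood of $F$ in $H$ gives a ball $B$, to which Lemma 3.1 applies by Tutte's theorem. The surface $P$ of that lemma is $Y=W\cap\partial H$ cut along $\partial F$ and capped by two copies $F^\pm$ of $F$.

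Isotope $\partial D$ into $Y$, minimize $|\partial D\cap\partial F|$ there, and remove the circles of $D\cap F$. Suppose arcs remain. An outermost disk of $D$ is bounded by an arc in $F^+$, say, and an arc $\beta\subset\partial D$. By Lemma 3.1, $\beta$ and an arc of $\partial F^+$ bound a disk $U\subset P$ outside $F^+$. By minimality, $U$ contains $F^-$.

An arc of $\partial D$ leaving $\partial F^-$ stays in the annulus $\overline{U-F^-}$. It cannot return to $\partial F^-$ without forming a bigon, so it ends on $\partial F^+$. Counting also the ends of $\beta$, we find more endpoints on $\partial F^+$ than on $\partial F^-$. This is absurd, since both numbers equal $|\partial D\cap\partial F|$.

So $D$ misses $F$, and $\partial D$ bounds a disk in $P$ by Lemma 3.1. As $\partial D$ is non-separating in $\partial H$, this disk contains exactly one of $F^\pm$. Hence $\partial D$ is parallel to $\partial F$. ∎

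**Lemma 3.8.** *Let $h$ be an orientation-preserving self-homeomorphism of $(S^3,V)$ that preserves the sleeves and induces the identity on $G$. Then $h$ is trivial in $\mathcal{MCG}(S^3,V)$.*

*Proof.* The map $h$ preserves every cuff and every cuff circle. By Lemma 3.7, $h(\partial F_\sigma)$ is isotopic to $\partial F_\sigma$ for each $\sigma$. So $h(\partial\mathcal F)$ can be moved onto $\partial\mathcal F$ by pushes across innermost bigons and then across annuli.

A cuff circle crosses each component of either system at most once, so it traverses these regions from one side to the other. The pushes can therefore be made to preserve the cuff circles. Any such isotopy of $\partial H$ extends, over a bicollar, to an ambient isotopy preserving $V$ and the sleeves. Thus we may assume that $h$ preserves each $\partial F_\sigma$.

These curves and the cuff circles cut $\partial H$ into disks. Any two of them cross at most once, so $h$ fixes every crossing. It preserves the orientation of $\partial H$ and each side of each cuff circle, hence the direction of every curve. It therefore preserves each cell and its orientation. Applying the Alexander trick cell by cell, we make $h$ the identity on $\partial H$.

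On the annuli $l_\epsilon\times[-1,1]$ and $m_\epsilon\times[-1,1]$, the map $h$ is now isotopic, relative to the boundary, to powers of Dehn twists. Let $a$ and $b$ be the exponents. Both $\partial D_\epsilon$ and its image bound disks in $V$, and their homology classes differ by $\pm a[l_\epsilon]$. So $a=0$ by (A3). A meridian of the solid torus $Z_\epsilon$ and its image then differ by $\pm b[m_\epsilon]$. Since $m_\epsilon$ generates $H_1(Z_\epsilon)$, we get $b=0$.

We may therefore assume that $h$ is the identity on $\partial H\cup\partial V$. This set cuts $S^3$ into handlebodies: $H$, the sleeves, and the components of $V$. On each of them, $h$ is isotopic to the identity relative to the boundary. ∎

**Proof of Main Theorem 3 (1), (2).** By Main Theorem 2, $\mathcal E$ is simple and $G$ is polyhedral or a theta graph. By Tutte's theorem, automorphisms of $G$ permute the faces. So $\operatorname{Aut}(G,\mathcal E)$ acts faithfully and simplicially on the barycentric subdivision of $S_*$, and it embeds in $O(3)$ by Kerékjártó's theorem.

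Regard $S^3$ as the suspension of $S_*$, and let $r$ be the reflection exchanging the poles. Then
$$\Gamma=\operatorname{Aut}(G,\mathcal E)\times\langle r\rangle$$
acts faithfully and simplicially on $S^3$. We can build $V$ invariantly. Take the balls and tubes to be derived neighborhoods in invariant subdivisions. Draw the chords straight, after identifying each disk $B_v\cap S_*$ simplicially with a regular polygon coned from its center. This gives a homomorphism $\Gamma\to\mathcal{MCG}(S^3,V)$.

*It is surjective.* By Theorem 3.6, every mapping class has a representative that permutes the sleeves and induces an element of $\operatorname{Aut}(G,\mathcal E)$. After composition with an element of $\Gamma$, it induces the identity on $G$ and preserves orientation. It is then trivial by Lemma 3.8.

*It is injective.* Let $g$ lie in the kernel. As $\chi(V)<0$, some component of $\partial V$ has genus at least two. There $g$ is periodic and homotopic to the identity, so its Lefschetz number is negative. A non-trivial orientation-preserving periodic map of a closed connected surface has only isolated fixed points, each of index $1$. Hence $g$ fixes this component pointwise. Since $g$ preserves orientation, it fixes an adjacent tetrahedron of an invariant triangulation pointwise, and then every tetrahedron. So $g=1$.

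Thus $\mathcal{MCG}(S^3,V)\cong\Gamma$, and the whole group acts on $(S^3,V)$. Since $r$ is a central involution reversing orientation,
$$\mathcal{MCG}(S^3,V)=\mathcal{MCG}_+(S^3,V)\times\langle r\rangle,\qquad \mathcal{MCG}_+(S^3,V)\cong\Gamma/\langle r\rangle\cong\operatorname{Aut}(G,\mathcal E).\qquad∎$$

## 4. Realization

Let $\Phi<O(3)$ be finite. We first remove unwanted symmetry by the familiar device of decorating a free orbit.

**Lemma 4.1.** *Some simplicial triangulation $K$ of $S^2$ has $\operatorname{Aut}(K)\cong\Phi$.*

*Proof.* Take the convex hull of the $\Phi$-images of a cube centered at the origin, and subdivide its boundary barycentrically. An element of $\Phi$ preserving a triangle fixes its three vertices, which are linearly independent. So $\Phi$ acts freely on the triangles.

Subdivide one triangle $t$, leaving its boundary unchanged, so that its interior contains a triangle $xyz$. To *stack on $xy$* means to insert a trivalent vertex in the triangle adjacent to $xyz$ along $xy$. Stack $2n$ times on $xy$ and $n$ times on $xz$. Copy the result into all $\Phi$-translates of $t$ to obtain $K$.

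The valences of $x,y,z$ and their translates are $3n+O(1)$, $2n+O(1)$ and $n+O(1)$, respectively. All other valences are bounded independently of $n$. Interior vertices of different translates of $t$ are not adjacent. So for large $n$, every automorphism of $K$ sends $(x,y,z)$ to $(gx,gy,gz)$ for some $g\in\Phi$. An automorphism of a triangulated sphere is determined by its restriction to one triangle, so it equals $g$. ∎

**Proof of Main Theorem 3 (3).** Let $X$ be the graph dual to $K$. It is trivalent and simplicial. Its minimal edge cuts are dual to cycles of $K$, so it is $3$-edge-connected and hence, being trivalent, polyhedral. By Tutte's theorem, $\operatorname{Aut}(X)=\operatorname{Aut}(K)\cong\Phi$.

Form $\Lambda$ by replacing each vertex of $X$ with a small triangle. Then $\chi(\Lambda)<0$. At every vertex of $\Lambda$, take the triplet given by the two sides of its small triangle. The unlooped edges are the original edges of $X$. They are pairwise disjoint, so this system $\mathcal E$ is adequate.

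Contracting them gives the line graph $G$ of $X$. It is simplicial, and it is $3$-connected because $X$ is $3$-edge-connected. Hence $\mathcal E$ is simple by Lemma 3.5.

Two edges of $G$ share a triplet exactly when they lie in the same small triangle. So an automorphism of $(G,\mathcal E)$ permutes the small triangles and the vertices of $G$, preserving incidence. These correspond to the vertices and the edges of $X$. Conversely, each automorphism of $X$ acts on $(G,\mathcal E)$. By part (2),
$$\mathcal{MCG}_+(S^3,V^{\mathcal E})\cong\operatorname{Aut}(G,\mathcal E)\cong\operatorname{Aut}(X)\cong\Phi.\qquad∎$$

**Remark 4.2.** The orbifolds listed in [10] include none with both a mirror and an interior cone point. The examples there thus appear to omit groups such as $\mathbb Z_4\times\mathbb Z_2$ and $A_4\times\mathbb Z_2$. The construction above covers them.
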